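\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Dq}{\mathsf{D}}
\newcommand{\Rq}{\mathsf{R}}
\newcommand{\Qq}{\mathsf{Q}}
\newcommand{\Adv}{\operatorname{Adv}}
\newcommand{\tlen}{\tau_{\mathrm{len}}}
\newcommand{\tg}{\tau_{\mathrm{g}}}
\newcommand{\tmg}{\tau_{\mathrm{mg}}}
\newcommand{\tcyc}{\tau_{\mathrm{cyc}}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\cnt}{\mathrm{cnt}}
\newcommand{\gJ}{\mathcal{J}}
\newcommand{\gR}{\mathcal{R}}
\newcommand{\gL}{\mathcal{L}}
\newcommand{\gH}{\mathcal{H}}
\newcommand{\deep}{\textsc{deep}}

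\title{Quantum and Randomized Conditional Membership\\ in Regular Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In conditional membership, two regular languages $T\subseteq P$ are fixed, and an algorithm queries the letters of a word of $P$ to find out whether it lies in $T$. Amarilli, Labbe and Paperman proved that the deterministic query complexity is $O(1)$, $\Theta(\log n)$ or $\Theta(n)$. We extend this classification to randomized and quantum algorithms. Randomization never changes the regime. Quantum queries leave the first two regimes unchanged and split the third in two: the complexity is either $\Theta(n)$, or lies between $\Omega(\sqrt n)$ and $O(n^{1-\varepsilon})$ for some $\varepsilon>0$. We give an algebraic criterion for this split and show that it is PSPACE-complete.

We also show that, for every rational $\gamma\in[1/2,1]$, some regular pair has quantum query complexity $\Theta(n^\gamma)$. Hence the quantum trichotomy of Aaronson, Grier and Schaeffer does not survive a regular promise, even up to polylogarithmic factors. Finally, deciding the classical regime from deterministic automata is NL-complete.
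\end{abstract}

\section{Introduction}

How many letters of a word of known length $n$ must be inspected to decide whether it belongs to a fixed regular language $T$? Aaronson, Grier and Schaeffer~\cite{AGS} answered this in the main query models. A deterministic or randomized algorithm needs either $O(1)$ or $\Theta(n)$ queries. A quantum algorithm needs $O(1)$, $\widetilde\Theta(\sqrt n)$ or $\Theta(n)$ queries, where $\widetilde\Theta$ hides polylogarithmic factors. For example, looking for a $1$ in a binary word falls in the middle case, and computing the parity of the word falls in the last.

The answer changes when the word is promised to belong to a second regular language $P$. If $P=a^*(c\mid d)b^*$, binary search finds the middle letter, so a logarithmic complexity appears. The closing discussion of~\cite{AGS} notes this phenomenon and conjectures that little else changes: the quantum complexity should always be polylogarithmic, $\widetilde\Theta(\sqrt n)$ or linear. Amarilli, Labbe and Paperman~\cite{ALP} recently named this problem \emph{conditional membership} and solved its deterministic version, with an effective trichotomy between $O(1)$, $\Theta(\log n)$ and $\Theta(n)$. They do not consider quantum algorithms. They list as open the randomized complexity, and the cost of deciding the regime from deterministic automata.

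\paragraph{Contributions.}
We classify conditional membership in the three models at once, refute the conjecture, and answer both open questions. Table~\ref{tab:examples} illustrates the regimes.

\begin{theorem}\label{thm:intro}
Every pair of regular languages $T\subseteq P$ falls in one of four regimes:
\begin{itemize}
\item \textbf{Constant:} the deterministic, randomized and quantum complexities are $O(1)$.
\item \textbf{Logarithmic:} all three are $\Theta(\log n)$.
\item \textbf{Intermediate:} the deterministic and randomized complexities are $\Theta(n)$, and the quantum complexity is $\Omega(\sqrt n)$ and $O(n^{1-\varepsilon})$, for some $\varepsilon>0$ depending on the pair.
\item \textbf{Linear:} all three are $\Theta(n)$.
\end{itemize}
For every rational $\gamma\in[1/2,1)$, some pair in the intermediate regime has quantum complexity $\Theta(n^\gamma)$. Deciding the regime from automata for $P$ and $T$ is PSPACE-complete.
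\end{theorem}

\begin{table}[t]
\centering
\caption{Query complexity of some conditional membership problems.}\label{tab:examples}
\smallskip
\begin{tabular}{@{}llll@{}}
\toprule
Promise $P$ & Target $T$ & Deterministic, randomized & Quantum\\
\midrule
$(c\mid d)a^*$ & $ca^*$ & $O(1)$ & $O(1)$\\
$P_{\log}=a^*(c\mid d)b^*$ & $T_{\log}=a^*cb^*$ & $\Theta(\log n)$ & $\Theta(\log n)$\\
$P_{\lin}=a^*(c\mid d)a^*$ & $T_{\lin}=a^*ca^*$ & $\Theta(n)$ & $\Theta(\sqrt n)$\\
\multicolumn{2}{@{}l}{The pair of Example~\ref{exa:twothirds}} & $\Theta(n)$ & $\Theta(n^{2/3})$\\
$(0\mid1)^*$ & even number of $1$'s & $\Theta(n)$ & $\Theta(n)$\\
\bottomrule
\end{tabular}
\end{table}

In particular, the quantum speedup under a regular promise is at most quadratic, and it is either bounded by a constant or polynomial. The intermediate regime cannot be replaced by a finite list of growth rates, and $\varepsilon$ cannot be chosen independently of the pair. We do not determine the exact growth rate of an arbitrary pair in this regime.

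The criteria of~\cite{ALP} use two \emph{tolerances} on a monoid that recognizes $P$ and $T$. We add a third one, the \emph{cyclic tolerance}, which is generated by the cyclic subgroups of the monoid. If it relates an accepted element to a rejected one, then the problem contains modular counting, and the quantum complexity is linear. The main work is the converse. We give a quantum algorithm that evaluates any word in any finite monoid with $O(n^{1-\varepsilon})$ queries, up to an uncertainty captured by this tolerance. It identifies long stretches whose value is determined, up to a group, by two short factors at their ends, and it validates these stretches by Grover search.

The rational exponents come from promising that two problems have the same answer. One gets harder as the word is cut into more factors, and the other gets easier. The worst case balances the two, and iterating the construction reaches every rational exponent.

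\paragraph{Related work.}
The closest works are~\cite{AGS} and~\cite{ALP}. From~\cite{ALP} we take the framework, the first two tolerances with their normal forms, the deterministic bounds, and the hard pairs $(P_{\log},T_{\log})$ and $(P_{\lin},T_{\lin})$. In~\cite{AGS}, a wide range of exponents in $[1/2,1]$ is obtained for \emph{context-free} languages, in contrast with regular ones. Our examples show that a regular promise already gives a dense set of exponents.

Lee and Santha~\cite{LS} recently sharpened the $\widetilde O(\sqrt n)$ algorithm of~\cite{AGS} for products in aperiodic monoids, and G\"oller and Manuel~\cite{GM} proved a trichotomy for the circuit size of regular languages. These results concern exact evaluation or a single language. Our upper bound cannot be obtained by running a membership algorithm on a regular language that separates $T$ from $P\setminus T$. Indeed, for the pair of Example~\ref{exa:twothirds}, every such language needs $\Omega(n^{2/3})$ quantum queries, and hence $\Theta(n)$ by~\cite{AGS}.

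Several of our tools have classical sources. Induction along the $\gJ$-order goes back to Sch\"utzenberger~\cite{Sch} and also drives the algorithm of~\cite{AGS}. Checking locally that a product stays in one $\gJ$-class is familiar from proofs of Simon's factorization forest theorem~\cite{Simon}. Computing with sets of indistinguishable elements, in which groups are merged, is the idea behind Henckell's pointlike sets~\cite{Hen,PZ}. His merging rule is iterated on sets, whereas the cyclic tolerance applies it only to elements. Our lower bounds use the adversary method~\cite{Amb,HLS}, and the logarithmic one adapts the Hilbert matrix argument of H\o yer, Neerbek and Shi~\cite{HNS}.

\paragraph{Paper outline.}
Section~\ref{sec:prelim} fixes the models and states the results precisely. Section~\ref{sec:log} shows that the constant and logarithmic regimes are the same in all models. Section~\ref{sec:linear} introduces the cyclic tolerance and characterizes the linear regime. Section~\ref{sec:inter} constructs the rational exponents. Section~\ref{sec:effective} treats the decision problems, and Section~\ref{sec:conclusion} lists open questions.

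\section{Preliminaries and Main Result}\label{sec:prelim}

Let $T\subseteq P\subseteq\Sigma^*$ be regular languages. The \emph{target value} of $w\in P$ is $1$ if $w\in T$ and $0$ otherwise.

\paragraph{Query models.}
An algorithm knows the length of $w\in P$ and must output its target value. A classical query returns a letter $w_i$. A quantum query applies the unitary $|i,z\rangle\mapsto|i,z+w_i\rangle$, where $\Sigma$ is identified with a cyclic group. Randomized and quantum algorithms may err with probability at most $1/3$ on each word of $P$.

We write $\Dq_{P,T}(n)$, $\Rq_{P,T}(n)$ and $\Qq_{P,T}(n)$ for the optimal worst-case number of deterministic, randomized and quantum queries, maximized over all lengths up to $n$. These functions are nondecreasing, and $\Qq_{P,T}(n)\le\Rq_{P,T}(n)\le\Dq_{P,T}(n)\le n$. Note that~\cite{ALP} uses the letter $Q$ for our $\Dq$.

\paragraph{Algebraic prerequisites.}
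The following notions are from~\cite{ALP}. A \emph{mutual presentation} $(M,\eta,M_P,M_T)$ is a morphism $\eta$ from $\Sigma^*$ onto a finite monoid $M$, with subsets such that $P=\eta^{-1}(M_P)$ and $T=\eta^{-1}(M_T)$. We fix one and put $m=|M|$. We also fix an integer $\omega\ge2$ such that $x^\omega$ is idempotent for all $x\in M$. For $k\ge\omega$, the element $x^k$ depends only on $x$ and on $k$ modulo $\omega$.

A \emph{tolerance} is a reflexive and symmetric relation on $M$ that is a submonoid of $M\times M$. The \emph{tolerance closure} of a relation consists of all products of its pairs, their converses, and \emph{diagonal pairs} $(x,x)$. A pair $(p,q)$ is \emph{shattered} if $p\in M_T$ and $q\in M_P\setminus M_T$. A tolerance is \emph{shattering} if it contains a shattered pair.

Write $x\mathrel{\tlen}y$ if $x,y\in\eta(\Sigma^k)$ for some $k\ge1$. With $e,f$ ranging over the idempotents of $\eta(\Sigma^+)$, the \emph{guard tolerance} $\tg$ and the \emph{matched-guard tolerance} $\tmg$ are the respective tolerance closures of
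\[
R_{\mathrm g}=\{(exf,eyf): x\mathrel{\tlen}y\}
\quad\text{and}\quad
R_{\mathrm{mg}}=\{(exe,eye): e\mathrel{\tlen}x,\ e\mathrel{\tlen}y\}.
\]
We call $(exf,eyf)$ a \emph{guarded pair} if $e,f$ are idempotent and $e,f,x,y\in\eta(\Sigma^k)$ for a common $k\ge1$. It is \emph{matched} if moreover $e=f$.

\begin{fact}[{\cite[Sections 2--4]{ALP}}]\label{fact:alp}
We have $\tmg\subseteq\tg$, and the following hold.
\begin{enumerate}[(a)]
\item If $\tg$ is not shattering, then $\Dq_{P,T}(n)=O(1)$. If $\tmg$ is not shattering, then $\Dq_{P,T}(n)=O(\log n)$.
\item Every pair of $\tg$ is a product of diagonal pairs and guarded pairs. Every pair of $\tmg$ is a product of diagonal pairs and matched guarded pairs.
\end{enumerate}
\end{fact}

\paragraph{Quantum prerequisites.}
Let $f$ be a nonconstant partial Boolean function on $\Sigma^n$. An \emph{adversary matrix} for $f$ is a nonzero real matrix $G$ with rows indexed by $f^{-1}(1)$ and columns by $f^{-1}(0)$. For a position $p$, let $G^{(p)}$ be obtained from $G$ by zeroing all entries $G[u,v]$ with $u_p=v_p$. Using the spectral norm, define
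\[
\Adv(f)=\max_G\ \frac{\|G\|}{\max_p\|G^{(p)}\|}.
\]

\begin{fact}\label{fact:quantum}
The following hold, with error probability at most $1/3$.
\begin{enumerate}[(a)]
\item \textup{\cite{HLS,Rei,LMRSS}} The quantum query complexity of $f$ is $\Theta(\Adv(f))$.
\item \textup{\cite{Grover,BBHT}} Given $r$ deterministic tests making at most $s$ queries each, one can decide whether some test succeeds with $O(s\sqrt r)$ quantum queries.
\item \textup{\cite{DHHM}} The $r$ smallest values of a function on $n$ points can be located with $O(\sqrt{rn})$ quantum queries. In particular, this bound holds for finding the first $r$ occurrences of a letter in a word of length $n$, or all of them if there are fewer.
\item \textup{\cite{BNRW}} Given $r$ bounded-error quantum algorithms, each computing a bit with at most $s$ queries, one can compute all $r$ bits with $O(rs)$ quantum queries.
\end{enumerate}
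\end{fact}

Each of these tasks has a unique correct answer. Hence $O(\log(1/\delta))$ repetitions and a vote reduce the error to $\delta$.

\paragraph{Result statement.}
The cyclic tolerance $\tcyc$ is defined in Section~\ref{sec:linear} and satisfies $\tcyc\subseteq\tmg\subseteq\tg$. Exactly one of the cases below therefore applies.

\begin{theorem}\label{thm:main}
Let $(M,\eta,M_P,M_T)$ be any mutual presentation of $T\subseteq P$, and let $m=|M|$.
\begin{enumerate}[(1)]
\item \textup{\textbf{Constant regime.}} If $\tg$ is not shattering, then $\Dq_{P,T}$, $\Rq_{P,T}$ and $\Qq_{P,T}$ are $O(1)$.
\item \textup{\textbf{Logarithmic regime.}} If $\tg$ is shattering and $\tmg$ is not, then all three are $\Theta(\log n)$.
\item \textup{\textbf{Intermediate regime.}} If $\tmg$ is shattering and $\tcyc$ is not, then $\Dq_{P,T}$ and $\Rq_{P,T}$ are $\Theta(n)$, while $\Qq_{P,T}$ is $\Omega(\sqrt n)$ and $O(n^{1-1/(3m)})$.
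\item \textup{\textbf{Linear regime.}} If $\tcyc$ is shattering, then all three are $\Theta(n)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:rational}
For every rational $\gamma\in[1/2,1]$, there are regular languages $T\subseteq P\subseteq\{0,1\}^*$ with $\Qq_{P,T}(n)=\Theta(n^\gamma)$.
\end{theorem}

Theorem~\ref{thm:main} follows from Fact~\ref{fact:alp}(a) and Propositions~\ref{prop:loglb}, \ref{prop:sqrtlb}, \ref{prop:ub} and~\ref{prop:linlb}. The four quantum behaviours are mutually exclusive, so the regime does not depend on the presentation. Theorem~\ref{thm:rational} is proved in Section~\ref{sec:inter}.

\section{The Constant and Logarithmic Regimes}\label{sec:log}

We first show that the two boundaries found in~\cite{ALP} remain boundaries for randomized and quantum algorithms.

\subsection{Reductions}

A map $\varphi\colon\Gamma^n\to\Sigma^{n'}$ is a \emph{projection} if each letter of $\varphi(z)$ is either constant or a function of the letter of $z$ at one fixed position. A query to $\varphi(z)$ can be simulated by one classical query to $z$, or by two quantum queries, the second of which uncomputes the first.

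A \emph{substitution} is a map $\varphi\colon\Gamma^*\to\Sigma^*$ of the form $\varphi(z)=u_0h_1(z)u_1\cdots h_t(z)u_t$. Here $t\ge0$, the $u_i$ are fixed words, and each $h_i$ is a morphism that sends all letters to words of one common length. On each $\Gamma^n$, a substitution is a projection. Since it may copy its input several times, we will not need the concatenation lemma of~\cite{ALP} for these reductions.

\begin{definition}
A language pair $T'\subseteq P'\subseteq\Gamma^*$ \emph{realizes} $(p,q)\in M\times M$ if there is a substitution $\varphi$ with $\eta(\varphi(z))=p$ for all $z\in T'$ and $\eta(\varphi(z))=q$ for all $z\in P'\setminus T'$.
\end{definition}

\begin{lemma}\label{lem:realize}
The pairs realized by $(P',T')$ include the diagonal pairs and are closed under products. If one of them is shattered, then there is an integer $C$ such that, for all $n\ge1$,
\[
\Rq_{P',T'}(n)\le\Rq_{P,T}(Cn)\quad\text{and}\quad\Qq_{P',T'}(n)\le2\,\Qq_{P,T}(Cn).
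\]
\end{lemma}

\begin{proof}
Constant substitutions realize the diagonal pairs, because $\eta$ is surjective. If $\varphi$ and $\psi$ realize two pairs, then $z\mapsto\varphi(z)\psi(z)$ realizes their product. If $\varphi$ realizes a shattered pair, it maps $T'$ into $T$ and $P'\setminus T'$ into $P\setminus T$. Choose $C$ with $|\varphi(z)|\le Cn$ whenever $|z|\le n$ and $n\ge1$, and simulate an algorithm for $(P,T)$ on $\varphi(z)$.
\end{proof}

By monotonicity, logarithmic and polynomial lower bounds then pass from $(P',T')$ to $(P,T)$.

\subsection{Logarithmic Lower Bound}

\begin{proposition}\label{prop:loglb}
If $\tg$ is shattering, then $\Qq_{P,T}(n)=\Omega(\log n)$.
\end{proposition}

\begin{proof}
We begin with the pair $(P_{\log},T_{\log})$ at length $n$, following the argument of~\cite{HNS} for ordered search. Its positive words are $u_i=a^{i-1}cb^{n-i}$ and its negative words are $v_j=a^{j-1}db^{n-j}$, for $1\le i,j\le n$. Set $G[u_i,v_j]=1/(|i-j|+1)$. Every row sum is at least $\sum_{k=1}^n1/k$, so $\|G\|\ge\ln n$.

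The words $u_i$ and $v_j$ differ at position $p$ exactly when $i\le p\le j$ or $j\le p\le i$. Thus $G^{(p)}$ is nonnegative and is dominated entrywise by the sum of the restrictions of $G$ to these two rectangles. Up to reordering, each restriction is a submatrix of the Hilbert matrix $(1/(k+l+1))_{k,l\ge0}$, which has norm $\pi$ by Hilbert's inequality. So $\|G^{(p)}\|\le2\pi$, and Fact~\ref{fact:quantum}(a) gives $\Qq_{P_{\log},T_{\log}}(n)=\Omega(\log n)$.

Now take a guarded pair $(exf,eyf)$, and preimages $E,F,X,Y$ of $e,f,x,y$ of a common length. Let $h$ send $a,b,c,d$ to $E,F,X,Y$. As $e$ and $f$ are idempotent, the substitution $z\mapsto Eh(z)F$ shows that $(P_{\log},T_{\log})$ realizes this pair. By Fact~\ref{fact:alp}(b) and Lemma~\ref{lem:realize}, it realizes every pair of $\tg$, including a shattered one, and the lower bound transfers.
\end{proof}

\subsection{Lower Bounds Above the Logarithmic Regime}

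\begin{proposition}\label{prop:sqrtlb}
If $\tmg$ is shattering, then $\Rq_{P,T}(n)=\Omega(n)$ and $\Qq_{P,T}(n)=\Omega(\sqrt n)$.
\end{proposition}

\begin{proof}
We begin with $(P_{\lin},T_{\lin})$ at length $n$. Draw a word of $P_{\lin}\cap\Sigma^n$ uniformly. A deterministic algorithm with $q$ queries sees the letter other than $a$ with probability at most $q/n$. When it does not, it is right with probability $1/2$. Its success probability is thus at most $1/2+q/(2n)$. Averaging over the random choices of an algorithm gives $\Rq_{P_{\lin},T_{\lin}}(n)\ge n/3$.

For the quantum bound, let $G$ be the all-ones $n\times n$ matrix, of norm $n$. Each $G^{(p)}$ is supported on one row and one column, so its norm is at most $2\sqrt n$. Hence $\Qq_{P_{\lin},T_{\lin}}(n)=\Omega(\sqrt n)$.

Take a matched guarded pair $(exe,eye)$, and preimages $E,X,Y$ of $e,x,y$ of a common length. If $h$ sends $a,c,d$ to $E,X,Y$, then $z\mapsto Eh(z)E$ shows that $(P_{\lin},T_{\lin})$ realizes this pair. We conclude by Fact~\ref{fact:alp}(b) and Lemma~\ref{lem:realize}.
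\end{proof}

\section{The Linear Regime}\label{sec:linear}

We now determine when the quantum complexity is linear. After defining the cyclic tolerance, we prove the upper bound in the non-shattering case and the lower bound in the shattering case.

\subsection{The Cyclic Tolerance}

\begin{definition}
The \emph{cyclic tolerance} $\tcyc$ is the tolerance closure of
\[
R_{\mathrm{cyc}}=\{(x^\omega,x^{\omega+1}) : x\in M,\ x^\omega\mathrel{\tlen}x\}.
\]
\end{definition}

If $x^\omega\mathrel{\tlen}x$, then $e=x^\omega$ is an idempotent of $\eta(\Sigma^+)$, and $(x^\omega,x^{\omega+1})=(eee,exe)\in R_{\mathrm{mg}}$. Hence $\tcyc\subseteq\tmg$. The length condition discards groups that only count the length of the input, which the algorithm already knows.

\begin{example}
Parity is presented by the two-element group, with $\eta(0)$ the identity and $\eta(1)$ the generator. The two elements are related by $\tlen$, hence by $\tcyc$, which is shattering. The pair $(P_{\lin},T_{\lin})$ is presented by $\{1,c,d,0\}$, where $\eta(a)=1$ and any product of two non-identity elements is $0$. Here $x^\omega=x^{\omega+1}$ for all $x$, so $\tcyc$ contains only diagonal pairs and is not shattering.
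\end{example}

Tolerances need not be transitive, so our algorithm will manipulate sets of pairwise related elements. Call $X\subseteq M$ a \emph{clique} if $X\times X\subseteq\tcyc$. Singletons are cliques. The product $XY=\{xy:x\in X,\ y\in Y\}$ of two cliques is a clique, because $\tcyc$ is closed under products.

\subsection{Sublinear Upper Bound}

\begin{proposition}\label{prop:ub}
There is a quantum algorithm that, on any word $w\in\Sigma^n$, makes $O(n^{1-1/(3m)})$ queries and outputs with probability at least $2/3$ a clique containing $\eta(w)$. Consequently, if $\tcyc$ is not shattering, then $\Qq_{P,T}(n)=O(n^{1-1/(3m)})$.
\end{proposition}

We first pass to the stable monoid, as in~\cite{BCST}. The subsets of $M$ form a finite monoid, so some power of $\eta(\Sigma)$ is idempotent. That is, there is $K\ge1$ with $\eta(\Sigma^K)=\eta(\Sigma^{2K})$. Then $S=\eta(\Sigma^K)$ is a semigroup, and $N=S\cup\{1\}$ is a submonoid of $M$. We work over the block alphabet $\Gamma=\Sigma^K$, for which $\eta(\Gamma^*)=N$.

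All Green's relations below are taken in $N$; see~\cite{Pin}. We write $x\le_{\gJ}y$ if $x\in NyN$. The equivalences $x\mathrel{\gJ}y$, $x\mathrel{\gR}y$ and $x\mathrel{\gL}y$ mean $NxN=NyN$, $xN=yN$ and $Nx=Ny$ respectively, and $\gH=\gR\cap\gL$. The relation $\gR$ is preserved by left multiplication, and $\gL$ by right multiplication. Finite monoids satisfy the \emph{stability} property:
\[
xy\mathrel{\gJ}x\ \Longrightarrow\ xy\mathrel{\gR}x,
\qquad\qquad
xy\mathrel{\gJ}y\ \Longrightarrow\ xy\mathrel{\gL}y.
\]

The \emph{depth} of $w\in\Gamma^*$ is the largest $d$ for which there is a strict chain $\eta(w)<_{\gJ}x_1<_{\gJ}\dots<_{\gJ}x_d$ in $N$. It is at most $m-1$. The depth of a factor of $w$ is at most that of $w$, and when the depths are equal the two images are $\gJ$-equivalent. A word has depth $0$ exactly when its image lies in the group of units of $N$, which is the $\gH$-class of $1$.

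The next two lemmas provide cliques for long factors from little information.

\begin{lemma}\label{lem:H}
Every $\gH$-class of $N$ is a clique.
\end{lemma}

\begin{proof}
Let $x\mathrel{\gH}y$ with $x\ne y$. Write $y=xt$ and $x=uy$ with $t,u\in N$. From $x=uxt$ we get $x=u^\omega xt^\omega$, and therefore $xt^\omega=x$. Since $t\ne1$, both $t$ and $t^\omega$ belong to $S$, so $t^\omega\mathrel{\tlen}t$. Hence $(x,y)=(x,x)(t^\omega,t^{\omega+1})\in\tcyc$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $w=v_1g_1v_2\cdots g_{r-1}v_r$, with all factors in $\Gamma^*$. Suppose that all the words $v_i$ and $v_ig_iv_{i+1}$ have the same depth. Then $\eta(w)\mathrel{\gR}\eta(v_1)$ and $\eta(w)\mathrel{\gL}\eta(v_r)$.
\end{lemma}

\begin{proof}
For $i<r$, equality of depths gives $\eta(v_ig_iv_{i+1})\mathrel{\gJ}\eta(v_i)$, so $\eta(v_ig_iv_{i+1})\mathrel{\gR}\eta(v_i)$ by stability. Multiply on the left by the image of the prefix of $w$ that precedes $v_i$. This shows that the prefixes ending with $v_i$ and with $v_{i+1}$ have $\gR$-equivalent images. The first claim follows by transitivity, and the second is symmetric.
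\end{proof}

We describe the algorithm as a deterministic procedure with two operations. It may \emph{read} a letter of $\Gamma$, at cost $1$. It may also \emph{search}: given an integer $d$ and $r\ge1$ nonempty intervals of length at most $s$, it learns whether one of the corresponding factors has depth greater than $d$, at cost $s\sqrt r$. Searches will later be implemented by Grover's algorithm.

The procedure is recursive, and it may give up on words that are too deep. A failure is useful information, because it certifies a factor of large depth. Where such factors are frequent, they can serve as the $v_i$ of Lemma~\ref{lem:glue}. Everywhere else, the recursive calls have succeeded.

\begin{lemma}\label{lem:procedure}
Let $\lambda\ge1$ and $d\ge0$ be integers. There is a procedure $A_d$ which, on any nonempty $w\in\Gamma^*$ with $|w|\le\lambda^{3d+2}$, has cost at most $(4d+1)\lambda^{3d+1}$ and returns either a clique containing $\eta(w)$ or the answer \deep. It answers \deep{} only if $w$ has depth greater than $d$.
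\end{lemma}

\begin{proof}
The procedure $A_0$ searches the at most $\lambda^2$ letters of $w$ for one of positive depth, at cost at most $\lambda$. If there is one, it answers \deep. Otherwise $\eta(w)$ is a unit, and it returns the group of units, which is a clique by Lemma~\ref{lem:H}.

Let $d\ge1$. Cut $w$ into at most $\lambda^2$ nonempty \emph{segments} of length at most $\lambda^{3d}$. Cut each segment into at most $\lambda$ nonempty \emph{pieces} of length at most $\lambda^{3d-1}$. A \emph{window} is a segment together with the following segment, if there is one. The procedure $A_d$ has four steps.

\begin{enumerate}
\item Search for a window of depth greater than $d$. If there is one, answer \deep{} and stop.
\item Run $A_{d-1}$ on every piece, which is allowed since $3d-1=3(d-1)+2$. \emph{Mark} the pieces on which it answers \deep, and mark the segments that contain a marked piece. Every unmarked piece has received a clique.
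\item For each maximal run of consecutive marked segments, let $v$ and $v'$ be its first and last marked pieces. Its \emph{cluster} is the factor of $w$ that starts with $v$ and ends with $v'$. Read $v$ and $v'$, and assign to the cluster the set
\[
\{x\in N: x\mathrel{\gR}\eta(v)\text{ and }x\mathrel{\gL}\eta(v')\}.
\]
\item The word $w$ is the concatenation of the clusters and of the pieces outside them, all of which are unmarked. Return the product of their sets, in this order.
\end{enumerate}

\emph{Correctness.} If step~1 stops, then $w$ has a factor of depth greater than $d$, so the answer is valid. Otherwise all windows have depth at most $d$. Write a cluster as $v_1g_1v_2\cdots g_{r-1}v_r$, where $v_1,\dots,v_r$ are all its marked pieces. Each $v_i$ has depth at least $d$, by the guarantee on $A_{d-1}$.

Every segment of the run is marked, so $v_i$ and $v_{i+1}$ lie in the same segment or in adjacent ones. Thus $v_ig_iv_{i+1}$ is a factor of a window, as is each $v_i$. All these words therefore have depth exactly $d$. By Lemma~\ref{lem:glue}, the set assigned in step~3 contains the image of the cluster. It is then an $\gH$-class, and so a clique by Lemma~\ref{lem:H}. Step~4 thus returns a product of cliques that contains $\eta(w)$.

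\emph{Cost.} Step~1 searches at most $\lambda^2$ windows of length at most $2\lambda^{3d}$, and costs at most $2\lambda^{3d+1}$. Step~2 makes at most $\lambda^3$ calls, each of cost at most $(4d-3)\lambda^{3d-2}$. There are at most $\lambda^2$ clusters, so step~3 costs at most $2\lambda^2\lambda^{3d-1}$. The total is at most $(4d+1)\lambda^{3d+1}$. This count remains valid if some searches return wrong answers.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ub}]
If $n<K$, read the whole word. Otherwise write $w=w'u$ with $w'\in\Gamma^+$ and $|u|<K$, and read $u$. Run $A_{m-1}$ on $w'$ with $\lambda=\lceil n^{1/(3m-1)}\rceil$. No word has depth greater than $m-1$, so the result is a clique containing $\eta(w')$. Multiply it on the right by $\{\eta(u)\}$.

The cost is at most $C=(4m-3)\lambda^{3m-2}=O(n^{1-1/(3m-1)})$. Each search costs at least $1$, so there are at most $C$ of them. The depth of a factor is computed by reading it, with $K$ queries per letter of $\Gamma$. By Fact~\ref{fact:quantum}(b), a search of cost $s\sqrt r$ can therefore be implemented with error at most $1/(3C)$ using $O(s\sqrt r\log(3C))$ quantum queries. All searches are right with probability at least $2/3$, and the total number of queries is
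\[
O\bigl(n^{1-1/(3m-1)}\log n\bigr)=O\bigl(n^{1-1/(3m)}\bigr).
\]

If $\tcyc$ is not shattering, no clique meets both $M_T$ and $M_P\setminus M_T$. A word of $P$ then belongs to $T$ exactly when a clique containing its image meets $M_T$.
\end{proof}

\subsection{Linear Lower Bound}

\begin{proposition}\label{prop:linlb}
If $\tcyc$ is shattering, then $\Qq_{P,T}(n)=\Omega(n)$.
\end{proposition}

\begin{proof}
Let $P_{\cnt}$ consist of the binary words whose number of $1$'s is $0$ or $1$ modulo $\omega$, and let $T_{\cnt}$ consist of those where it is $0$ modulo $\omega$. We recall the standard linear bound for counting~\cite{Amb}. At length $n=2\omega r$, set $G[u,v]=1$ if $u$ has exactly $\omega r$ ones and $v$ is obtained from $u$ by changing one $0$ to $1$. Set all other entries to $0$. The nonzero rows have sum $\omega r$ and the nonzero columns have sum $\omega r+1$, so $\|G\|\ge n/2$. Each $G^{(p)}$ has at most one nonzero entry per row and per column, so $\|G^{(p)}\|\le1$. Hence $\Qq_{P_{\cnt},T_{\cnt}}(n)=\Omega(n)$.

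By Lemma~\ref{lem:realize}, it remains to realize the pairs of $R_{\mathrm{cyc}}$ and their converses. Let $x^\omega\mathrel{\tlen}x$, and choose preimages $E$ of $x^\omega$ and $X$ of $x$ of the same length. Let $z$ be a binary word with $i$ ones.
\begin{itemize}
\item With $h(0)=E$ and $h(1)=X$, the word $Eh(z)$ has image $x^{\omega+i}$. This realizes $(x^\omega,x^{\omega+1})$.
\item With $h(0)=E^{\omega-1}$ and $h(1)=X^{\omega-1}$, the word $EXh(z)$ has image $x^{\omega+1+(\omega-1)i}$. The exponent is congruent to $1-i$ modulo $\omega$, so this realizes $(x^{\omega+1},x^\omega)$.\qedhere
\end{itemize}
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{The Intermediate Regime}\label{sec:inter}

We now prove Theorem~\ref{thm:rational}. We define an operation on language pairs, compute its effect on the exponent by matching upper and lower bounds, and then iterate it.

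\subsection{The Agreement Product}

\begin{definition}
Let $T_1\subseteq P_1$ and $T_2\subseteq P_2$ be regular pairs with target value functions $f_1$ and $f_2$, and let $\#$ be a new letter. Their \emph{agreement product} is the following pair $(P,T)$. The promise $P$ consists of the words
\[
u_1\#v_1\#\,u_2\#v_2\#\cdots u_t\#v_t\#
\qquad(t\ge1,\ u_i\in P_1,\ v_i\in P_2)
\]
such that
\[
f_1(u_1)\oplus\dots\oplus f_1(u_t)=f_2(v_1)=\dots=f_2(v_t).
\]
The target $T$ consists of the words of $P$ for which this common bit is $1$.
\end{definition}

Both languages are regular. An automaton alternates between automata for the two pairs, restarting at each $\#$. It stores the running sum of the $f_1(u_i)$ and the common value of the $f_2(v_i)$.

\begin{example}\label{exa:twothirds}
Let $P_1=P_2=\{0,1\}^*$, let $f_1$ be OR, and let $f_2$ be parity. Suppose that all the factors have length about $\ell$, so that $t$ is about $n/\ell$. We can evaluate all the $u_i$ with about $(n/\ell)\sqrt\ell$ quantum queries, or evaluate a single $v_i$ with about $\ell$ queries. The better of the two options is most expensive when $\ell=n^{2/3}$. The next proposition confirms that the complexity is $\Theta(n^{2/3})$.
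\end{example}

\begin{proposition}\label{prop:product}
Let $1/2\le\alpha\le\beta\le1$ with $\alpha<1$. If $\Qq_{P_1,T_1}(n)=\Theta(n^\alpha)$ and $\Qq_{P_2,T_2}(n)=\Theta(n^\beta)$, then the agreement product satisfies
\[
\Qq_{P,T}(n)=\Theta(n^\gamma),\qquad\text{where }\gamma=\frac{\beta}{1+\beta-\alpha}.
\]
\end{proposition}

\subsection{Upper Bound}

The promise does not constrain the lengths of the factors. The algorithm must therefore work for arbitrary lengths, which it does not know in advance.

\begin{proof}[Proof of the upper bound in Proposition~\ref{prop:product}]
For an input of length $n\ge1$, put $\ell=n^{1/(1+\beta-\alpha)}$ and $r=\lceil\ell^{\beta-\alpha}\rceil$. Then
\[
n\le r\ell\qquad\text{and}\qquad r\ell^\alpha\le2\ell^\beta=2n^\gamma.
\]
Use Fact~\ref{fact:quantum}(c) to find the first $2r$ occurrences of $\#$, with error at most $1/10$. This takes $O(\sqrt{rn})$ queries, and $\sqrt{rn}\le r\sqrt\ell\le r\ell^\alpha$.

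If $2r$ occurrences are found, we know the positions of $v_1,\dots,v_r$. The shortest of them has length at most $n/r\le\ell$. Compute its value under $f_2$ with error at most $1/10$, using $O(\ell^\beta)$ queries, and output it.

Otherwise $t<r$ and we know the positions of all the $u_i$. Put those of length at most $\ell$ in class $0$. For $j\ge1$, put those with length in $(2^{j-1}\ell,2^j\ell]$ in class $j$. Class $j$ has at most $2^{1-j}r$ members, and each can be evaluated with $O((2^j\ell)^\alpha)$ queries. Apply Fact~\ref{fact:quantum}(d) to each nonempty class $j$, with $O(j+1)$ repetitions to bring the error down to $2^{-j}/20$. This gives all the bits $f_1(u_i)$ with total error at most $1/10$, and we output their sum modulo $2$. Since $\alpha<1$, the number of queries is
\[
O\Bigl(r\ell^\alpha\sum_{j\ge0}(j+1)\,2^{-j(1-\alpha)}\Bigr)=O(r\ell^\alpha).
\]
In both cases we make $O(n^\gamma)$ queries and err with probability at most $1/5$.
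\end{proof}

\subsection{Lower Bound}

We need to know that having two equivalent problems at hand is no easier than having the easier one. For partial Boolean functions $f$ and $g$, let $f\sqcap g$ be defined on the pairs $(u,v)$ with $f(u)=g(v)$, and let it return this common value. Let $f^{\oplus r}(u_1,\dots,u_r)=f(u_1)\oplus\dots\oplus f(u_r)$.

Part~(a) of the next lemma is a quantum counterpart of the concatenation lemma of~\cite{ALP}. Part~(b) is a known case of adversary composition~\cite{HLS}, which we prove for completeness.

\begin{lemma}\label{lem:adv}
For nonconstant partial Boolean functions $f$ and $g$ on words of fixed lengths:
\begin{enumerate}[(a)]
\item $\Adv(f\sqcap g)\ge\min\{\Adv(f),\Adv(g)\}$;
\item $\Adv(f^{\oplus r})\ge r\Adv(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ and $G$ be optimal adversary matrices for $f$ and $g$, scaled to have norm $1$.

(a) The inputs of $f\sqcap g$ with value $b$ form the set $f^{-1}(b)\times g^{-1}(b)$. So $F\otimes G$ is an adversary matrix for $f\sqcap g$, of norm $1$. For a position $p$ of the first word, $(F\otimes G)^{(p)}=F^{(p)}\otimes G$ has norm at most $1/\Adv(f)$. For a position of the second word, the norm is likewise at most $1/\Adv(g)$.

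(b) Let $H=\bigl(\begin{smallmatrix}0&F\\F^{\top}&0\end{smallmatrix}\bigr)$, indexed by the domain of $f$. Its largest eigenvalue is $1$. The matrix
\[
H_r=\sum_{j=1}^rI^{\otimes(j-1)}\otimes H\otimes I^{\otimes(r-j)}
\]
therefore has $r$ as an eigenvalue. Its nonzero entries join tuples that differ in exactly one component, with different values of $f$ on that component. Thus $H_r=\bigl(\begin{smallmatrix}0&F_r\\F_r^{\top}&0\end{smallmatrix}\bigr)$ for an adversary matrix $F_r$ of $f^{\oplus r}$, and $\|F_r\|=\|H_r\|\ge r$.

Now keep only the entries of $H_r$ whose tuples differ at position $p$ of component $j$. Every summand except the $j$-th vanishes, and what remains has norm $\|F^{(p)}\|\le1/\Adv(f)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Proposition~\ref{prop:product}]
Let $\ell$ be a large integer and let $r=\lceil\ell^{\beta-\alpha}\rceil$. By the hypotheses and Fact~\ref{fact:quantum}(a), there are lengths $\ell_1,\ell_2\le\ell$ such that the restriction $f$ of $f_1$ to length $\ell_1$ and the restriction $g$ of $f_2$ to length $\ell_2$ are nonconstant and satisfy
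\[
\Adv(f)=\Omega(\ell^\alpha)\qquad\text{and}\qquad\Adv(g)=\Omega(\ell^\beta).
\]
By Lemma~\ref{lem:adv}, the function $f^{\oplus r}\sqcap g$ needs $\Omega(\min\{r\ell^\alpha,\ell^\beta\})=\Omega(\ell^\beta)$ quantum queries. The projection
\[
(u_1,\dots,u_r,v)\ \longmapsto\ u_1\#v\#\,u_2\#v\#\cdots u_r\#v\#
\]
maps its domain into $P$ and turns its value into the target value. The resulting words have length at most $r(2\ell+2)\le8\ell^{1+\beta-\alpha}$. Given a large $n$, choosing $\ell=\lfloor(n/8)^{1/(1+\beta-\alpha)}\rfloor$ yields $\Qq_{P,T}(n)=\Omega(\ell^\beta)=\Omega(n^\gamma)$.
\end{proof}

\subsection{Reaching Every Rational Exponent}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
We first allow arbitrary alphabets, and use induction on the denominator of $\gamma=p/q$ in lowest terms. Parity has exponent $1$ by Proposition~\ref{prop:linlb}. The pair $(P_{\lin},T_{\lin})$ has exponent $1/2$, by the proof of Proposition~\ref{prop:sqrtlb} and Grover search for the letter $c$. Suppose now that $1/2<\gamma<1$.
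\begin{itemize}
\item If $\gamma\ge2/3$, take $\alpha=2-1/\gamma=(2p-q)/p$ and $\beta=1$. Then $1/2\le\alpha<1$, and the denominator of $\alpha$ is at most $p<q$. Moreover $\beta/(1+\beta-\alpha)=1/(2-\alpha)=\gamma$.
\item If $\gamma<2/3$, take $\alpha=1/2$ and $\beta=\gamma/(2-2\gamma)=p/(2q-2p)$. Then $1/2<\beta<1$, and the denominator of $\beta$ is at most $2q-2p<q$. Moreover $\beta/(1+\beta-\alpha)=2\beta/(1+2\beta)=\gamma$.
\end{itemize}
In both cases, pairs with exponents $\alpha$ and $\beta$ are already available. By Proposition~\ref{prop:product}, their agreement product has exponent $\gamma$.

Finally, encode the letters injectively by binary words of one fixed length. This preserves regularity and multiplies lengths by a constant. A query to either form of the input can be simulated by constantly many queries to the other, so the complexity remains $\Theta(n^\gamma)$.
\end{proof}

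\section{Effective Complexity Classification}\label{sec:effective}

For nondeterministic automata (NFAs), deciding the deterministic regime is PSPACE-complete~\cite{ALP}. We show that the finer classification is no harder. For deterministic automata (DFAs), the classical and quantum classifications behave differently.

\begin{theorem}\label{thm:effective}
Let $T\subseteq P$ be given by automata.
\begin{enumerate}[(1)]
\item Deciding which regime of Theorem~\ref{thm:main} applies is in PSPACE for NFAs. Deciding whether $\Qq_{P,T}(n)=\Theta(n)$ is PSPACE-hard already for DFAs.
\item For DFAs, each of the three properties $\Dq_{P,T}(n)=O(1)$, $\Dq_{P,T}(n)=\Theta(\log n)$ and $\Dq_{P,T}(n)=\Theta(n)$ is NL-complete. The same holds for $\Rq_{P,T}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1)]
As in~\cite[Section~5]{ALP}, let $\eta$ map a word to its pair of Boolean transition matrices. Elements of $M$ can be stored, multiplied, and tested for membership in $M_P$ and $M_T$ in polynomial space. It is shown there that one can decide in PSPACE whether $\tg$ and $\tmg$ are shattering.

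For $\tcyc$, a nondeterministic machine generates the pairs of $R_{\mathrm{cyc}}$ as follows. It guesses two nonempty words of the same length letter by letter, and keeps only their images $e$ and $x$. It checks that $e^2=e$. It checks that $e$ is a positive power of $x$ by multiplying by $x$ a nondeterministic number of times. These checks can succeed exactly when $e=x^\omega$, and the machine then outputs $(e,ex)$.

The machine multiplies a guessed sequence of such pairs, of their converses, and of pairs $(\eta(a),\eta(a))$ with $a\in\Sigma$. It stores only the running product, and accepts when that product is shattered. Savitch's theorem~\cite{Sav} gives the PSPACE bound.

For hardness, we use the theorem of Cho and Huynh~\cite{CH}: given a DFA for a language $L$, it is PSPACE-complete to decide whether the syntactic monoid $M$ of $L$ is aperiodic, that is, satisfies $x^\omega=x^{\omega+1}$ for all $x$. Add a new letter that loops on every state. Let $T$ be the resulting language and let $P$ contain all words. Then $M$ gives a mutual presentation in which the new letter maps to $1$, so $\tlen$ is the full relation.

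If $M$ is aperiodic, then $\tcyc$ contains only diagonal pairs and is not shattering. Otherwise $x^\omega\ne x^{\omega+1}$ for some $x$. As $M$ is syntactic, there are $u,v\in M$ such that exactly one of $ux^\omega v$ and $ux^{\omega+1}v$ lies in $M_T$, so $\tcyc$ is shattering. We conclude by Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of (2)]
Form the complete product DFA, with state set $Z$ and initial state $z_0$. Let $Z_1$ be the set of states accepting for $T$, and let $Z_0$ be the set of states accepting for $P$ but not for $T$. We use its transition monoid as $M$, acting on the right.

Define a graph on $Z\times Z$ with two kinds of edges. A \emph{letter edge} goes from $(p,q)$ to $(pa,qa)$, for $a\in\Sigma$. A \emph{guard edge} goes from $(p,q)$ to $(p',q')$ if there are words $E,F,X,Y$ of a common positive length with
\[
pE=p,\quad qE=q,\quad pX=p',\quad qY=q',\quad p'F=p',\quad q'F=q'.
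\]
The edge is \emph{matched} if one can take $E=F$. We claim that $\tg$ is shattering exactly when $Z_1\times Z_0$ is reachable from $(z_0,z_0)$. We also claim that $\tmg$ is shattering exactly when it is reachable by letter edges and matched guard edges.

For a guard edge, let $e,f,x,y$ be the images of $E^\omega$, $F^\omega$, $XF^{\omega-1}$ and $YF^{\omega-1}$. The pair $(exf,eyf)$ sends $(p,q)$ to $(p',q')$. It belongs to $R_{\mathrm g}$, and to $R_{\mathrm{mg}}$ if $E=F$. Letter edges correspond to diagonal pairs. Multiplying along a path to $Z_1\times Z_0$ thus gives a shattered pair in the relevant tolerance.

Conversely, by Fact~\ref{fact:alp}(b), it suffices to simulate the action of diagonal and guarded pairs by paths. Letter edges simulate diagonal pairs. For a guarded pair $(exf,eyf)$, take preimages $E,F,X,Y$ of $e,f,x,y$ of a common length, with $E=F$ in the matched case. Letter edges lead from $(p,q)$ to $(pe,qe)$. From there, the words $E^2,F^2,XF,YF$ witness a guard edge to $(pexf,qeyf)$, which is matched if $E=F$. This proves both claims.

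A guard edge is verified in NL by guessing the four words in parallel and following six runs of the automaton. Both shattering conditions are therefore in NL. Since NL is closed under complement~\cite{Imm,Sze}, Theorem~\ref{thm:main} puts all the stated properties in NL.

For hardness, we reduce from nonemptiness of a DFA over $\{0,1\}$, which is NL-complete~\cite{Jones}. Given a DFA for $L$, build DFAs for the pairs $(L\#P_{\log},L\#T_{\log})$ and $(L\#P_{\lin},L\#T_{\lin})$ in logarithmic space. If $L$ is empty, neither pair needs any query. Otherwise, fixing a prefix in $L\#$ transfers the lower bounds of Section~\ref{sec:log}. The second pair then has classical complexity $\Theta(n)$. The first has complexity $\Theta(\log n)$, because binary search still finds the letter $c$ or $d$: the $b$'s are exactly the letters that follow it. Hardness of the constant case follows by closure of NL under complement.
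\end{proof}

\section{Conclusion}\label{sec:conclusion}

The deterministic trichotomy for conditional membership holds unchanged for randomized algorithms. For quantum algorithms, the cyclic tolerance divides its linear case into the pairs with no asymptotic speedup and the pairs with a polynomial speedup. Among the latter, every rational exponent in $[1/2,1)$ occurs.

The main remaining question concerns the inside of the intermediate regime. Does $\log\Qq_{P,T}(n)/\log n$ always converge, and is the limit always rational and computable from the automata? A positive answer would make Theorem~\ref{thm:rational} a complete list of the exponents in this regime. A first step would be to characterize the pairs of complexity $\widetilde\Theta(\sqrt n)$. By~\cite{AGS} they include all intermediate pairs with a star-free separator, which suggests comparing them with the separation results of~\cite{Hen,PZ}.

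\begin{thebibliography}{99}
\small

\bibitem{AGS} S.~Aaronson, D.~Grier, and L.~Schaeffer. A quantum query complexity trichotomy for regular languages. In \emph{FOCS}, 2019. arXiv:1812.04219.

\bibitem{ALP} A.~Amarilli, S.~F. Labbe, and C.~Paperman. Conditional membership in regular languages. arXiv:2610.16610, 2026.

\bibitem{Amb} A.~Ambainis. Quantum lower bounds by quantum arguments. \emph{J. Comput. Syst. Sci.}, 64(4), 2002.

\bibitem{BCST} D.~A.~M. Barrington, K.~Compton, H.~Straubing, and D.~Th\'erien. Regular languages in NC$^1$. \emph{J. Comput. Syst. Sci.}, 44(3), 1992.

\bibitem{BBHT} M.~Boyer, G.~Brassard, P.~H\o yer, and A.~Tapp. Tight bounds on quantum searching. \emph{Fortschritte der Physik}, 46, 1998.

\bibitem{BNRW} H.~Buhrman, I.~Newman, H.~R\"ohrig, and R.~de~Wolf. Robust polynomials and quantum algorithms. \emph{Theory Comput. Syst.}, 40(4), 2007. arXiv:quant-ph/0309220.

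\bibitem{CH} S.~Cho and D.~T. Huynh. Finite-automaton aperiodicity is PSPACE-complete. \emph{Theor. Comput. Sci.}, 88(1), 1991.

\bibitem{DHHM} C.~D\"urr, M.~Heiligman, P.~H\o yer, and M.~Mhalla. Quantum query complexity of some graph problems. \emph{SIAM J. Comput.}, 35(6), 2006. arXiv:quant-ph/0401091.

\bibitem{GM} S.~G\"oller and A.~Manuel. A circuit complexity trichotomy for regular languages. arXiv:2611.03615, 2026.

\bibitem{Grover} L.~K. Grover. A fast quantum mechanical algorithm for database search. In \emph{STOC}, 1996.

\bibitem{Hen} K.~Henckell. Pointlike sets: the finest aperiodic cover of a finite semigroup. \emph{J. Pure Appl. Algebra}, 55, 1988.

\bibitem{HLS} P.~H\o yer, T.~Lee, and R.~\v{S}palek. Negative weights make adversaries stronger. In \emph{STOC}, 2007.

\bibitem{HNS} P.~H\o yer, J.~Neerbek, and Y.~Shi. Quantum complexities of ordered searching, sorting, and element distinctness. \emph{Algorithmica}, 34(4), 2002.

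\bibitem{Imm} N.~Immerman. Nondeterministic space is closed under complementation. \emph{SIAM J. Comput.}, 17(5), 1988.

\bibitem{Jones} N.~D. Jones. Space-bounded reducibility among combinatorial problems. \emph{J. Comput. Syst. Sci.}, 11(1), 1975.

\bibitem{LMRSS} T.~Lee, R.~Mittal, B.~W. Reichardt, R.~\v{S}palek, and M.~Szegedy. Quantum query complexity of state conversion. In \emph{FOCS}, 2011.

\bibitem{LS} T.~Lee and M.~Santha. The quantum query complexity of the semigroup product problem. arXiv:2609.39974, 2026.

\bibitem{Pin} J.-\'E. Pin. \emph{Mathematical foundations of automata theory}. Lecture notes, 2025.

\bibitem{PZ} T.~Place and M.~Zeitoun. Separating regular languages with first-order logic. \emph{Log. Methods Comput. Sci.}, 12(1), 2016.

\bibitem{Rei} B.~W. Reichardt. Reflections for quantum query algorithms. In \emph{SODA}, 2011. arXiv:1005.1601.

\bibitem{Sav} W.~J. Savitch. Relationships between nondeterministic and deterministic tape complexities. \emph{J. Comput. Syst. Sci.}, 4(2), 1970.

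\bibitem{Sch} M.-P. Sch\"utzenberger. On finite monoids having only trivial subgroups. \emph{Information and Control}, 8(2), 1965.

\bibitem{Simon} I.~Simon. Factorization forests of finite height. \emph{Theor. Comput. Sci.}, 72(1), 1990.

\bibitem{Sze} R.~Szelepcs\'enyi. The method of forced enumeration for nondeterministic automata. \emph{Acta Informatica}, 26(3), 1988.

\end{thebibliography}

\end{document}
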